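\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\tV}{\widetilde{\mathfrak{V}}}
\newcommand{\Arb}{\mathsf{Arb}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Spec}{\mathsf{Spec}\,}
\newcommand{\Spf}{\mathsf{Spf}\,}

\begin{document}
\title{Hypertoric Hitchin fibres and products of annuli}
\author{Claude}
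\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groechenig and McBreen showed that the Kirchhoff polynomial of a graph computes the $p$-adic volumes of the smooth fibres of its hypertoric Hitchin system. We give a direct proof. The rational points of a fibre are cut into products of annuli, one for each spanning tree, and each piece contributes one monomial. The argument needs no uniformisation theorem, no component groups and no matrix-tree theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite graph with first Betti number $g$. It may be disconnected, and may have loops and multiple edges. Its \emph{Kirchhoff polynomial} is
$$\Psi(\Gamma,w)=\sum_{T\in\Arb(\Gamma)}\ \prod_{e\notin T}w_e,$$
the sum being over the maximal spanning forests $T\subset E$. Let $F$ be a non-archimedean local field of any characteristic, with valuation $\nu$, ring of integers $\Oo$, maximal ideal $\m=(\varpi)$, and residue field $k$ of order $q$. Building on unpublished work of Hausel--Proudfoot, Groechenig--McBreen \cite{GM} attach to $\Gamma$ and a stability parameter $\eta$ a degenerating family of abelian varieties
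$$\pi\colon\V=\V(\Gamma,\eta)\to B=\Spec\Oo[[t_e\mid e\in E]].$$
Its definition is recalled in Subsection \ref{sub:construction}. An $\Oo$-point of $B$ is a tuple $b\in\m^E$, and its generic point avoids the discriminant when all $b_e$ are nonzero. The main result of \cite{GM} reads as follows.

\begin{theorem}[Groechenig--McBreen]\label{main}
Let $\eta$ be generic, let $b\in(\m\setminus\{0\})^E$, and let $A$ be the abelian $F$-variety $\pi^{-1}(b)$. Put $w_b=(\nu(b_e))_{e\in E}$. Then
$$\vol(A(F))=(1-q^{-1})^g\cdot\Psi(\Gamma,w_b).$$
In particular, the volume does not depend on $\eta$.
\end{theorem}

Two normalisations of the volume occur in \cite{GM}. One comes from Weil's measure on $\V(\Oo)$, and the other from the N\'eron model of $A$. Corollary \ref{cor:main} below proves the theorem for both. The idea is to exhibit a measure-preserving bijection
\begin{equation}\label{eq:annuli}
A(F)\ \simeq\ \bigsqcup_{T\in\Arb(\Gamma)}\ \prod_{e\notin T}\{u_e\in F : 0\le\nu(u_e)<\nu(b_e)\},
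\end{equation}
where each factor carries the measure $|du_e/u_e|$. Such a factor has volume $(1-q^{-1})\nu(b_e)$, so the Kirchhoff polynomial appears term by term. To obtain \eqref{eq:annuli}, we order the charts from which $\V$ is built lexicographically, and assign each point to the first chart containing it.

The proof in \cite{GM}, which is the only earlier one we know of, has four steps. It uniformises $A$ by a torus, using Faltings--Chai \cite{FC}. It uses that the identity component of the N\'eron model reduces to a split torus. It identifies the component group with a quotient of lattices, by an exact sequence involving Galois cohomology \cite{HN}. Finally, it evaluates a determinant. None of these steps is used here. For Weil's measure we need only coordinates and Hensel's lemma. For the N\'eron model we need, in addition, its defining property and the theorem on formal functions. The order of the component group comes out as a consequence (Corollary \ref{cor:count}).

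\bigskip
\noindent\textit{Acknowledgements.} The theorem and the spaces are due to the authors named above, and the proof combines several known ideas. The closest relative of \eqref{eq:annuli} is the decomposition of a tropical Jacobian into parallelotopes indexed by spanning trees, due to An--Baker--Kuperberg--Shokrieh \cite{ABKS} after Mikhalkin--Zharkov \cite{MZ}. See \cite{OS,CPS} for the role of stability conditions there. Proposition \ref{prop:paving} is a paving in the style of Bia\l ynicki-Birula \cite{BB}, of a kind familiar in hypertoric geometry \cite{HS}. For the complex Hausel--Proudfoot spaces, the link between their geometry and spanning trees is in Dancso--McBreen--Shende \cite{DMS}. Our proof of the paving is the optimality test of the network simplex method \cite{Dan}; compare the use of linear programming in \cite{BBY}. That a logarithmic form is a N\'eron differential is classically deduced from semi-abelian reduction. We prove it by comparing orders of forms along special fibres, a technique found in \cite[\S4.3]{BLR} and \cite{MN}.

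\section{An affine paving of the central fibre}

All schemes are over $\Oo$. From \cite{GM} we take only the construction of the family which appears in the statement of Theorem \ref{main}.

\subsection{Preliminaries on flows}

Orient $\Gamma$, let $\partial\colon\Z^E\to\Z^V$ be the boundary map, and let $H=\ker\partial\simeq\Z^g$. For $T\in\Arb(\Gamma)$ and $e\notin T$, let $\gamma^e\in H$ be the circuit in $T\cup\{e\}$, oriented along $e$. Its entries lie in $\{0,\pm1\}$. A cycle supported on a forest is zero, and therefore
\begin{equation}\label{eq:basis}
\delta=\sum_{e\notin T}\delta_e\,\gamma^e\quad\text{for all }\delta\in H,\qquad\qquad \Z^E=H\oplus\Z^T.
\end{equation}

A stability parameter is an element $\eta\in\partial\Z^E$, together with an integer $N\ge1$ which is left out of the notation. A \emph{flow} is an element $m\in\Z^E$ with $\partial m=-\eta$. We put
$$T(m)=\{e\in E : N\nmid m_e\}.$$
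The parameter is \emph{generic} if $T(m)$ contains a maximal spanning forest for every flow $m$. This is the condition of \cite[\S2.3]{GM}, imposed on each component of $\Gamma$, and we assume it throughout. We call a flow \emph{basic} if $T(m)\in\Arb(\Gamma)$.

\begin{lemma}\label{lem:coset}
For each $T\in\Arb(\Gamma)$, the flows with $T(m)=T$ form a single coset of $NH$.
\end{lemma}

\begin{proof}
The flows form a coset of $H$, so by \eqref{eq:basis} they project bijectively to $\Z^{E\setminus T}$. Those with $T(m)\subset T$ correspond to $N\Z^{E\setminus T}$. By genericity, this inclusion forces $T(m)=T$.
\end{proof}

\subsection{The construction of Groechenig and McBreen}\label{sub:construction}

The universal cover $\W$ of the Tate curve is glued from planes $\A^2_n$, $n\in\Z$, with coordinates $x_n,y_n$. The gluing rule is that $y_{n+1}=x_n^{-1}$ and that $t=x_ny_n$ does not depend on $n$. Thus $x_n=t^nx$, where $x=x_0$. The group $\Z$ shifts the planes, and $\G_m$ acts with weights $1$ on $x_n$ and $-1$ on $y_n$. The equivariant line bundle $\cL$ has a frame $\ell_n$ of weight $n$ on $\A^2_n$, with $\ell_{n+1}=x_n\ell_n$.

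Let $G\subset\G_m^E$ be the torus of coboundaries. Its character lattice is $\Z^E/H\simeq\partial\Z^E$. Let $\cL_\eta$ be the box product of the bundles $\cL^N$ on $\W^E$, twisted by the character $\eta$, and form the GIT quotient
$$\tV=\W^E/\!\!/_{\cL_\eta}\,G.$$
It inherits a function $t_e$ from each factor, and an action of $H\subset\Z^E$ by shifts. Its \emph{central fibre} is the locus where all $t_e$ vanish.

The scheme $\V$ is the quotient of $\tV$ by $H$ in the sense of Mumford \cite[Theorem 3.10]{Mum}. This means that $\V$ is proper over $B$, and that after completion along the ideal $(\varpi,t_e\mid e\in E)$ there is a morphism
$$\rho\colon\tV^{\wedge}\to\V^{\wedge}$$
over the base which is an \'etale $H$-torsor.

\subsection{Charts for the GIT quotient}

For an integer $j=Nn+r$ with $0\le r<N$, put $U_j=\A^2_n$ if $r=0$. Otherwise put $U_j=\A^2_n\cap\A^2_{n+1}$, which is the locus $x_n\ne0$ in $\A^2_n$. For $m\in\Z^E$, put $U_m=\prod_eU_{m_e}$.

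\begin{lemma}\label{lem:cover}
The affine quotients $Z_m=U_m/\!\!/G$, with $m$ a flow, form an open cover of $\tV$. The preimage of $Z_m$ in the semistable locus is $U_m$.
\end{lemma}

\begin{proof}
On $\A^2_i$ the ratio $\ell_n/\ell_i$ equals $x_i\cdots x_{n-1}$ if $n>i$, and $y_i\cdots y_{n+1}$ if $n<i$. Hence $\ell_n$ is a global section with nonvanishing locus $\A^2_n$. It follows that $s_j=\ell_n^{N-r}\ell_{n+1}^r$ has weight $j$ and nonvanishing locus $U_j$. Likewise $s_m=\boxtimes_es_{m_e}$ has weight $m$ and nonvanishing locus $U_m$. A function of weight zero on $U_m$ is a polynomial in the $t_e$, so every section of weight $m$ is a multiple of $s_m$. The weights which become $G$-invariant after twisting by $\eta$ are the flows. The lemma is now the definition of the GIT quotient.\footnote{As in \cite{GM}, semistability is tested on sections of $\cL_\eta$. Using its powers amounts to allowing rational flows, which gives the same locus. Indeed, a rational flow in a box with integer corners can be moved along circuits, inside the box, until its non-integral edges form a forest. As $\eta$ is integral, that forest has no leaf and is empty.}
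\end{proof}

For $\delta\in H$, let $x^\delta$ be the monomial with exponent $\delta$ in the coordinates $x$ of the factors of $\W^E$. It is $G$-invariant, and so defines a unit on the part of $\tV$ where $\prod_e t_e\neq0$.

\begin{lemma}\label{lem:chart}
Let $m$ be basic, let $T=T(m)$, and put $n_e=\lfloor m_e/N\rfloor$. Then $Z_m$ is an affine space with coordinates $(u_e,v_e)_{e\notin T}$ and $(t_f)_{f\in T}$, such that for $e\notin T$:
\begin{enumerate}
\item[(a)] $u_ev_e=t_e$;
\item[(b)] up to units on $U_m$, the functions $u_e,v_e$ are the coordinates $x_{n_e},y_{n_e}$ of the factor $e$;
\item[(c)] $u_e$ is $x^{\gamma^e}$ times a Laurent monomial in the $t_f$, $f\in E$.
\end{enumerate}
The shift by $\delta\in H$ maps $Z_m$ onto $Z_{m+N\delta}$ and respects these coordinates.
\end{lemma}

\begin{proof}
Let $\xi_e$ be the coordinate $x_{n_e}$ of the factor $e$. For $e\notin T$ put $u_e=\xi^{\gamma^e}$ and $v_e=t_e/u_e$. The $\xi_f$ with $f\in T$ are units on $U_m$. This gives (a)--(c), and shows that the coordinate ring of $U_m$ is
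$$\Oo[u_e,v_e\mid e\notin T][t_f,\xi_f^{\pm1}\mid f\in T].$$
The $u_e,v_e,t_f$ are $G$-invariant, while the weights of the $\xi_f$ form a basis of $\Z^E/H$ by \eqref{eq:basis}. So the invariants are the polynomials in $u_e,v_e,t_f$. The last assertion holds because shifts respect the $\xi_e$ and the $t_e$.
\end{proof}

\subsection{The first chart containing a point}

Enumerate the edges, and let $\prec$ be the lexicographic order on $\Z^E$. For a basic flow $m$ with forest $T$, define the \emph{cell} $C_m\subset Z_m$ by the equations
$$t_f=0\ \text{ for }f\in T,\qquad v_e=0\ \text{ if }\gamma^e\succ0,\qquad u_e=0\ \text{ if }\gamma^e\prec0.$$
It is an affine space of relative dimension $g$, and it lies in the central fibre.

\begin{proposition}\label{prop:paving}
The central fibre of $\tV$ is the disjoint union of the cells $C_m$.
\end{proposition}

\begin{proof}
Let $z$ be a geometric point of the central fibre, and lift it to a semistable point $(z_e)\in\W^E$. Put $I_e=\{j\in\Z: z_e\in U_j\}$. If $z_e$ is the origin of $\A^2_n$, then $I_e=\{Nn\}$. Otherwise $z_e$ lies in exactly two planes $\A^2_n,\A^2_{n+1}$, and $I_e=\{Nn,\dots,Nn+N\}$. By Lemma \ref{lem:cover}, the set
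$$M=\{\text{flows }m: z\in Z_m\}=\{\text{flows}\}\cap\textstyle\prod_eI_e$$
is finite and nonempty. It suffices to show that $m\in M$ is the least element of $M$ if and only if $m$ is basic and $z\in C_m$.

For $m\in M$ and $f\in T(m)$, both $m_f-1$ and $m_f+1$ lie in $I_f$. For $m\in M$ basic and $e\notin T(m)$, Lemma \ref{lem:chart}(b) gives
\begin{equation}\label{eq:ends}
v_e(z)=0\iff m_e=\min I_e,\qquad\qquad u_e(z)=0\iff m_e=\max I_e.
\end{equation}

Suppose that $m$ is least. If $T(m)$ contained a circuit $\gamma$, then both $m\pm\gamma$ would lie in $M$, and one of them would precede $m$. So $T(m)$ is a forest, and $m$ is basic by genericity. If $\gamma^e\succ0$, then $m-\gamma^e\notin M$. The only coordinate which can have left its interval is $e$, so $m_e=\min I_e$. In the same way, $\gamma^e\prec0$ gives $m_e=\max I_e$. By \eqref{eq:ends} we have $z\in C_m$.

Conversely, suppose that $m$ is basic and $z\in C_m$. For $m'\in M$ we have
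$$m'-m=\sum_{e\notin T(m)}(m'_e-m_e)\,\gamma^e.$$
Every summand is $\succeq0$ by \eqref{eq:ends}, and hence $m'\succeq m$.
\end{proof}

\section{Volume computation}

We fix $b$ and $A$ as in Theorem \ref{main}.

\subsection{Preliminaries on $p$-adic volumes}

We normalise so that $|\varpi|=q^{-1}$ and $\Oo$ has Haar measure $1$. A top-degree form $\theta$ on an $F$-analytic manifold then defines a measure $|\theta|$. For instance, $|du/u|$ gives each set $\varpi^i\Oo^\times$ the volume $1-q^{-1}$.

Weil's measure on $\V(\Oo)$ is given on each residue class by $|\theta|$, where $\theta$ is any local generator of the formal top-degree forms over $\Oo$. The measure it induces on a fibre is $|\theta/\bigwedge_{e\in E}dt_e|$. We write $\vol(A(F))$ for the total mass of the latter.

The N\'eron model $\Nn$ of $A$ is the smooth separated $\Oo$-group scheme of finite type with generic fibre $A$ such that, for each smooth $\Oo$-scheme $S$, every $F$-morphism $S_F\to A$ extends uniquely to $S\to\Nn$. The sheaf $\Omega^g_{\Nn/\Oo}$ has a global generator $\alpha$ \cite[\S4.2]{BLR}. The \emph{normalised volume} of $A$ is
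\begin{equation}\label{eq:neron}
\tilde V(A)=\int_{A(F)}|\alpha|=q^{-g}\,|\Nn(k)|.
\end{equation}
The second equality is Weil's formula \cite{Weil}, and is needed only in Subsection \ref{sub:count}.

\subsection{The Kirchhoff polynomial, term by term}

By Lemma \ref{lem:coset} we can choose, for each $T\in\Arb(\Gamma)$, a flow $m$ with $T(m)=T$. Denote its chart and cell by $Z_T$ and $C_T$. After interchanging the names of $u_e$ and $v_e$ where necessary, $C_T$ is cut out by the $v_e$ and the $t_f$. On a fibre, such an interchange only alters the sign of $du_e/u_e$.

\begin{proposition}\label{prop:annuli}
The map $\rho$ and the coordinates $u_e$ of the charts $Z_T$ give a bijection \eqref{eq:annuli}. On the piece indexed by $T$, the measure induced by Weil's measure is $|\bigwedge_{e\notin T}du_e/u_e|$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:coset} and \ref{lem:chart}, the group $H$ permutes the cells with a given forest simply transitively. Every $k$-point of $\V$ lifts along $\rho$: its fibre is an $H$-torsor, and a continuous homomorphism $\mathsf{Gal}(\bar k/k)\to H\simeq\Z^g$ is zero. Proposition \ref{prop:paving} therefore gives
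\begin{equation}\label{eq:kpoints}
\V(k)=\bigsqcup_TC_T(k).
\end{equation}
Being \'etale, $\rho$ identifies the completed local rings at corresponding $k$-points. It thus identifies their residue classes, together with Weil's measure. So $\V(\Oo)$ is the disjoint union over $T$ of the sets of points of $Z_T(\Oo)$ which reduce into $C_T$, namely
$$\{u_e\in\Oo,\ v_e\in\m\ \text{ for }e\notin T;\quad t_f\in\m\ \text{ for }f\in T\}.$$
By properness, $A(F)$ is the set of points of $\V(\Oo)$ above $b$. In the set just displayed, these are given by $t_f=b_f$ and $v_e=b_e/u_e$, with $0\le\nu(u_e)<\nu(b_e)$. This proves \eqref{eq:annuli}. To find the measure, take for $\theta$ the wedge product of the differentials of all coordinates, and use
\[du_e\wedge dv_e=\frac{du_e}{u_e}\wedge dt_e.\qedhere\]
\end{proof}

\subsection{The N\'eron differential}

It remains to compare this measure with $|\alpha|$. The point is that a logarithmic form cannot have a pole along the special fibre of a smooth model.

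\begin{proposition}\label{prop:neron}
On the piece of \eqref{eq:annuli} indexed by $T$, one has $|\alpha|=|\bigwedge_{e\notin T}du_e/u_e|$.
\end{proposition}

\begin{proof}
Let $X=\V\times_{B,b}\Spec\Oo$, a proper model of $A$. Specialising $\rho$ at $b$ gives an \'etale $H$-torsor $\rho\colon\Yy\to\widehat X$ over the $\varpi$-adic completion of $X$. By a \emph{form} on a formal $\Oo$-scheme we mean a section of $\widehat\Omega^g\otimes_\Oo F$. On a smooth formal scheme, we call a form \emph{integral} if it is a section of $\widehat\Omega^g$.

The $x^\delta$ are units on $\Yy$ once $\varpi$ is inverted. Choose a basis $\delta^1,\dots,\delta^g$ of $H$, and consider the form
$$\omega=d\log x^{\delta^1}\wedge\dots\wedge d\log x^{\delta^g}$$
on $\Yy$. A change of basis only affects its sign. By \eqref{eq:basis} and Lemma \ref{lem:chart}(c), it therefore equals $\pm\bigwedge_{e\notin T}du_e/u_e$ on the chart $Z_T$.

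Shifts multiply the $x^\delta$ by constants, so $\omega$ is $H$-invariant and descends to $\widehat X$. (Denominators are bounded, since the finitely many charts $Z_T$ already cover $\widehat X$.) As $X$ is proper, the theorem on formal functions \cite[4.1.5]{EGA} gives
$$H^0(\widehat X,\widehat\Omega^g)\otimes F=H^0(X,\Omega^g)\otimes F=H^0(A,\Omega^g)=F\alpha.$$
Hence $\omega=c\,\rho^*\alpha$ for some $c\in F$. We must show that $|c|=1$.

\emph{Lower bound.} In a chart of $\Yy$, the locus where all $u_e$ are invertible is a formal torus, on which $\omega$ generates $\widehat\Omega^g$. In particular $c\neq0$. Since $\rho$ is \'etale, it maps this torus into the smooth locus $X^{\mathrm{sm}}$ of $X$ over $\Oo$. The identity of $A$ extends to $X^{\mathrm{sm}}\to\Nn$, so $\rho^*\alpha=c^{-1}\omega$ is integral on the torus. Thus $|c|\ge1$.

\emph{Upper bound.} Apply the valuative criterion for $X$ at a generic point of $\Nn_k$. It shows that the identity of $A$ extends to a morphism $S\to X$, where $S\subset\Nn$ is open and meets $\Nn_k$. Let $\Spf R$ be a nonempty connected affine open subset of $\widehat S\times_{\widehat X}\Yy$. It is \'etale over $\widehat S$, so $\alpha$ generates its top-degree forms, and $R/\varpi$ is a domain. Since $\varpi$ is prime in $R$, every unit of $R[1/\varpi]$ is $\varpi^ih$ with $i\in\Z$ and $h\in R^\times$. Its logarithmic differential is $dh/h$. Applying this to the $x^{\delta}$, we see that the pullback of $\omega$, which is $c\,\alpha$, is integral on $\Spf R$. Thus $|c|\le1$.
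\end{proof}

\begin{corollary}[Main result]\label{cor:main}
We have
$$\vol(A(F))=\tilde V(A)=(1-q^{-1})^g\cdot\Psi(\Gamma,w_b).$$
\end{corollary}

\begin{proof}
By Propositions \ref{prop:annuli} and \ref{prop:neron}, both volumes equal
$$\sum_{T\in\Arb(\Gamma)}\ \prod_{e\notin T}\ \int_{0\le\nu(u)<\nu(b_e)}\left|\frac{du}{u}\right|
\ =\sum_{T\in\Arb(\Gamma)}\ \prod_{e\notin T}(1-q^{-1})\,\nu(b_e),$$
and each product has $g$ factors.
\end{proof}

\subsection{Counting points and components}\label{sub:count}

Theorem \ref{main} is now proved. Two further results of \cite{GM} follow quickly. The first was obtained there by integrating over the base, and the second was a step in the original proof.

\begin{corollary}\label{cor:count}
Let $\Phi$ be the component group of $\Nn_k$. Then
$$|\V(k)|=q^g\cdot|\Arb(\Gamma)|\qquad\text{and}\qquad|\Phi(k)|=|\Phi(\bar k)|=\Psi(\Gamma,w_b).$$
\end{corollary}

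\begin{proof}
The first formula is \eqref{eq:kpoints}. For the second, let $k_r/k$ be the extension of degree $r$. The formation of $\V$ and of $\Nn$ commutes with finite unramified extensions of $F$. So Corollary \ref{cor:main} and \eqref{eq:neron} give
$$q^{-rg}\,|\Nn(k_r)|=(1-q^{-r})^g\cdot\Psi(\Gamma,w_b).$$
Each geometric component of $\Nn_k$ defined over $k_r$ has $q^{rg}(1+o(1))$ points over $k_r$ as $r\to\infty$ \cite{LW}, and the other components have none. Hence the integer $|\Phi(k_r)|$ equals $\Psi(\Gamma,w_b)$ for all large $r$. It is periodic in $r$, so equality holds for every $r$.
\end{proof}

\end{document}
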